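\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\signature}{\mathrm{signature}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[Conformally flat fillings and the Bianchi identity]{Eta invariants, conformally flat fillings and the first Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Moroianu's theorem on the integrality of eta invariants for boundaries
of compact locally conformally flat manifolds of dimension $4k$.
\end{abstract}
\maketitle

\section{Introduction and statement}

Secondary invariants can prevent a closed Riemannian manifold from being a hypersurface in,
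or the boundary of, a locally conformally flat manifold.
\begin{itemize}
\item Chern and Simons \cite{cs} used their invariant to obstruct conformal immersions of
closed oriented $3$-manifolds in $\bR^4$.
\item Atiyah, Patodi and Singer \cite{apsii} found that the signature eta invariant obstructs
conformal embeddings in $\bR^4$.
\item Long and Reid \cite{lr} obtained an integrality condition on the eta invariant of geodesic
boundaries and cusp sections of hyperbolic $4$-manifolds.
\item Dai \cite{dai} extended this condition to totally umbilic boundaries of locally conformally
flat manifolds.
\item Moroianu \cite{mor} removed the umbilicity assumption, and treated the Dirac operator as well.
\end{itemize}

The purpose of this note is to simplify the proof of the last result. For a Dirac-type operator $A$
on a closed manifold, let $\eta_A(z)$ be the meromorphic continuation of the series
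$\sum\mathrm{sgn}(\lambda)|\lambda|^{-z}$ over its non-zero eigenvalues. By the eta invariant we mean
\[
\eta(A):=\eta_A(0)+\dim\ker A.
\]
This is the normalization required by the index formula as written in \cite{mor}, which has no separate
kernel term. As in \cite{dai,mor}, the odd signature operator acts on forms of all degrees, so it consists
of two copies of the operator on even forms from \cite{apsi}.

\begin{theorem}[Moroianu \cite{mor}]\label{main}
Let $(M,h)$ be the smooth boundary of a compact, oriented, locally conformally flat manifold $(X,g)$
of dimension $4k$. Let $A$ be either the odd signature operator of $(M,h)$, or its Dirac operator for a spin
structure induced from $X$. Then
\[\eta(A)\in 2\bZ.\]
For the odd signature operator we also have $\eta_A(0)=-2\,\signature(X)\in2\bZ$.
\end{theorem}

The requirement that the spin structure come from $X$ is implicit in \cite{mor}, where it enters through the
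index formula. The statement is false without it, see Section \ref{cons}. For odd $k$ the kernel of
the Dirac operator is quaternionic, so $\eta_A(0)$ is even too. For even $k$ the theorem says that the
Dirac invariant $\eta_A(0)$ is an integer of the same parity as $\dim\ker A$.

We keep the outline of \cite{dai,mor}: one applies the Atiyah-Patodi-Singer formula, and the whole difficulty
is to show that a transgression form vanishes on $M$. The only proof of this vanishing known to us is the one
in \cite{mor}. It diagonalizes the Weingarten operator, splits the curvature of a segment of connections into three
summands, and controls all words in these summands by an induction involving multi-indices.

We observe instead that \emph{every connection in the segment is torsion-free}, so its curvature annihilates
the identity of $TX$, seen as a vector-valued $1$-form $e$. The transgression involves only powers of the
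curvature applied to the unit normal. By conformal flatness, the first curvature factor sends the normal
to a multiple of $e$, and the next factor in the product kills $e$. This needs no eigenbasis, no induction, and no
information about the curvature of $h$.

The use of the first Bianchi identity to simplify Pontryagin forms of a single metric is classical, see
\cite{avez,bivens,cs,labbi}. In degree $3$ it is also known that the transgression involves only the
off-diagonal block of the curvature, see \cite{egh} and \cite[Section 4]{mor2}. Our contribution is the
proof of Proposition \ref{key}, which combines these two ideas along the segment, in all degrees.

\section{The index formula}

Let $X$ be a compact oriented manifold of dimension $4k$ with boundary $M$. We say that a metric
on $X$ is of \emph{product type} if it equals $dt^2+h$ in some collar $[0,\epsilon)\times M$.
The only deep result we use is the following.

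\begin{theorem}[{\cite[Section 4]{apsi}}]\label{aps}
Let $g_0$ be a metric of product type on $X$, inducing $h$ on $M$. Consider one of the two situations below:
\begin{enumerate}
\item $D_0$ is the signature operator of $g_0$, $A$ is the odd signature operator of $h$,
and $\Phi$ is the Hirzebruch $L$-form;
\item $X$ is spin, $D_0$ is the chiral Dirac operator of $g_0$, $A$ is the Dirac operator of $h$ for the
induced spin structure, and $\Phi$ is the $\hat{A}$-form.
\end{enumerate}
Then, with the spectral boundary condition,
\begin{equation}\label{if}
\int_X\Phi(g_0)-\tfrac12\eta(A)=\ind(D_0)\in\bZ.
\end{equation}
In the first situation, moreover,
\begin{equation}\label{sf}
\int_X\Phi(g_0)-\tfrac12\eta_A(0)=\signature(X).
\end{equation}
\end{theorem}

We only need to know that $\Phi$ is a polynomial in the Pontryagin forms. Thus for a metric $g$ with curvature
$R$, the top degree part of $\Phi(g)$ is a linear combination, with universal coefficients, of products
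\begin{equation}\label{mon}
\tr(R^{2j_1})\wedge\ldots\wedge\tr(R^{2j_m}),\qquad j_1,\ldots,j_m\geq1,\quad j_1+\ldots+j_m=k.
\end{equation}

Let now $g$ be any metric on $X$, with induced metric $h$ and inner unit normal $\nu$ along $M$.
In the geodesic collar we have $g=dt^2+h_t$, where $h_0=h$. Using a cut-off function, choose a metric
$g_0$ on $X$ equal to $dt^2+h$ near $M$. Note that $g$ and $g_0$ agree on the bundle $TX|_M$.

\begin{theorem}\label{tool}
Assume that there is a $1$-form $\beta$ on $M$ such that the curvature of $g$ satisfies
\begin{equation}\label{hyp}
R(U,V)\nu=\beta(V)U-\beta(U)V\qquad\text{for all $U,V$ tangent to $M$.}
\end{equation}
Then $\int_X\Phi(g)=\int_X\Phi(g_0)$.
\end{theorem}

This equality is proved in \cite{mor} when the whole Weyl tensor of $g$ vanishes along $M$.
That hypothesis implies \eqref{hyp}, by Lemma \ref{lcf} below.

\section{Transgression along torsion-free connections}

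In a local $g$-orthonormal frame, we write $TX$-valued forms as columns of forms, and $\End(TX)$-valued
forms as square matrices of forms. Juxtaposition denotes the matrix product, the entries being multiplied by the
wedge product, and $\top$ denotes transposition. Let $e$ be the identity of $TX$ viewed as a $TX$-valued $1$-form,
that is, the column formed by the dual coframe. The torsion of a connection $\nabla$ on $TX$ is $d^\nabla e$.

Let $\nabla^0$ and $\nabla^1$ be the Levi-Civita connections of $g_0$ and $g$, and set
\[
\theta=\nabla^1-\nabla^0,\qquad \nabla^s=(1-s)\nabla^0+s\nabla^1,\qquad s\in[0,1].
\]
The curvature of $\nabla^s$ is $R_s=R_0+s\,d^{\nabla^0}\theta+s^2\theta^2$, and $R_1=R$. Eliminating the middle term gives
\begin{equation}\label{rs}
R_s=(1-s)R_0+sR+(s^2-s)\theta^2.
\end{equation}
Both $\nabla^0$ and $\nabla^1$ are torsion-free, hence $d^{\nabla^s}e=0$. Applying $d^{\nabla^s}$ once more, we get
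the first Bianchi identity
\begin{equation}\label{bianchi}
R_s\,e=0\qquad\text{for every $s$.}
\end{equation}

We also recall the usual Chern-Weil formula.

\begin{proposition}\label{cw}
For $j\geq1$ the forms $\tr(R_s^{2j})$ are closed, and
\[
\tr(R^{2j})-\tr(R_0^{2j})=d\tau_j,\qquad\text{where}\quad \tau_j:=2j\int_0^1\tr(\theta R_s^{2j-1})\,ds.
\]
\end{proposition}
\begin{proof}
We have $d\circ\tr=\tr\circ d^{\nabla^s}$ and $d^{\nabla^s}R_s=0$, which proves the first claim.
Together with $\partial_sR_s=d^{\nabla^s}\theta$, these identities give
$\partial_s\tr(R_s^{2j})=2j\,d\,\tr(\theta R_s^{2j-1})$. Integrate in $s$.
\end{proof}

\section{Vanishing for locally conformally flat metrics}

We start with two classical facts. The first is contained in the work of Chern and Simons \cite{cs} and Avez \cite{avez}.

\begin{lemma}\label{lcf}
If the Weyl tensor of $g$ vanishes on $X$, then $\tr(R^{2j})=0$ for all $j\geq1$.
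If it vanishes along $M$, then \eqref{hyp} holds.
\end{lemma}
\begin{proof}
Let $\sigma$ be the Schouten endomorphism of $g$, viewed as a $TX$-valued $1$-form. Wherever the Weyl tensor is zero,
the decomposition of the curvature tensor \cite[1.116]{besse} reads
\[
R=e\sigma^\top+\sigma e^\top.
\]
By \eqref{bianchi} we have $Re=0$, and since $R$ is skew-symmetric, also $e^\top R=0$. Therefore
\[
\tr(R^{2j})=\tr(R^{2j-1}e\sigma^\top)+\tr(\sigma e^\top R^{2j-1})=0.
\]
The $1$-form $e^\top\nu=g(\cdot,\nu)$ vanishes on $TM$. So after pull-back to $M$ we get $R\nu=e\beta$ with
$\beta=\sigma^\top\nu$, which is \eqref{hyp}.
\end{proof}

The next statement is the main step.

\begin{proposition}\label{key}
If \eqref{hyp} holds, then the pull-back of $\tr(\theta R_s^{2j-1})$ to $M$ is zero for all $j\geq1$ and all $s$.
\end{proposition}
\begin{proof}
In this proof all forms and connections are pulled back to $M$. The connections $\nabla^0$ and $\nabla^1$
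preserve the same metric on $TX|_M$, so $R_s$ is skew-symmetric. Since $g_0$ is a product near $M$, we have $\nabla^0\nu=0$,
and $\nabla^0$ restricts on $TM$ to the Levi-Civita connection of $h$. With $w:=\nabla^1\nu$, the formulas of Gauss and
Weingarten thus say that
\begin{equation}\label{theta}
\theta=w\nu^\top-\nu w^\top.
\end{equation}
We have
\[
\nu^\top w=0,\qquad w^\top w=0,\qquad w^\top e=0,
\]
respectively because $|\nu|=1$, because a scalar $1$-form has square zero, and because the second fundamental form is symmetric.

The first two of these identities give $\theta^2\nu=\theta w=0$. Also $R_0\nu=0$, since $\nu$ is $\nabla^0$-parallel.
Hence by \eqref{rs} and \eqref{hyp},
\begin{equation}\label{rnu}
R_s\nu=sR\nu=s\,e\beta.
\end{equation}
The matrix $R_s^{2j-1}$ is skew-symmetric, with entries of even degree, so \eqref{theta} and \eqref{rnu} yield
\begin{align*}
\tr(\theta R_s^{2j-1})&=\nu^\top R_s^{2j-1}w-w^\top R_s^{2j-1}\nu\\
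&=-2\,w^\top R_s^{2j-1}\nu=-2s\,\bigl(w^\top R_s^{2j-2}e\bigr)\beta.
\end{align*}
The last bracket vanishes for $j=1$ because $w^\top e=0$, and for $j\geq2$ by \eqref{bianchi}.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{tool}]
By Proposition \ref{key}, each $\tau_j$ pulls back to zero on $M$. For every closed form $\gamma$ of degree $4k-4j$ on $X$,
Proposition \ref{cw} and Stokes' theorem give
\[
\int_X\bigl(\tr(R^{2j})-\tr(R_0^{2j})\bigr)\wedge\gamma=\int_M\tau_j\wedge\gamma=0.
\]
We may therefore replace $R$ by $R_0$ in a product \eqref{mon}, one factor at a time, without changing its integral over $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A locally conformally flat metric has zero Weyl tensor. By Lemma \ref{lcf}, condition \eqref{hyp} holds and all the
products \eqref{mon} vanish. Theorem \ref{tool} then gives
\[\int_X\Phi(g_0)=\int_X\Phi(g)=0.\]
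From \eqref{if} we obtain $\eta(A)=-2\,\ind(D_0)\in2\bZ$ for both operators. For the odd signature operator,
\eqref{sf} becomes $\eta_A(0)=-2\,\signature(X)$.
\end{proof}

\section{Consequences and remarks}\label{cons}

By Theorem \ref{main}, all oriented locally conformally flat fillings of $(M,h)$ have the same signature.
Compact domains in $\bR^{4k}$ have signature zero, so $\eta_A(0)=0$ for the odd signature operator on their boundaries.
For $k=1$ this is the embedding obstruction of \cite{apsii}. Applications of Theorem \ref{main} to spherical, hyperbolic
and flat $3$-manifolds can be found in \cite[Section 6]{mor}.

Condition \eqref{hyp} also holds for a totally umbilic boundary in an arbitrary Riemannian manifold. Indeed, if
$w=\lambda e$ for a function $\lambda$ on $M$, then $R\nu=d^{\nabla^1}w=-e\,d\lambda$. Proposition \ref{key} thus
accounts at once for the known vanishing of the boundary term in the umbilic case and for its vanishing in the conformally flat case.

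Finally, the spin structure in Theorem \ref{main} cannot be arbitrary. The Dirac operator of the round $\bR P^3$ is
invertible, and its eta invariants for the two spin structures are $\frac14$ and $-\frac14$ \cite{baer}.
The Riemannian product $[0,1]\times\bR P^3$ is locally conformally flat, its double cover being conformal to a
Euclidean shell. On each of its two oriented boundary components, choose the spin structure with eta invariant $\frac14$.
The whole boundary then has eta invariant $\frac12\notin2\bZ$.

\end{document}
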